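\documentclass[a4paper,12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\pr}{\par\vspace{3mm}\noindent [{\bf Proof}]\qquad}
\newcommand{\prend}{\hfill\rule[-2pt]{3pt}{6pt}\par\vspace{3mm}}
\newcommand{\1}{{\bf 1}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sym}{{\rm Sym}}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Interpolation of central charges,
tensor powers of vertex operator algebras and Jordan algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The weight two space of a vertex operator algebra
$V=\C\1\oplus V_2\oplus V_3\oplus\cdots$ is a commutative algebra, its Griess
algebra. Ashihara and Miyamoto proved that the Jordan algebra $\Sym_d(\C)$ of
symmetric matrices occurs in this way with every complex central charge.
We give a short proof of their theorem. Products of symmetrized tensors in the
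$n$-th tensor power of a vertex operator algebra depend polynomially on $n$, and
we replace $n$ by a complex number. The result is a subquotient of a product of
tensor powers, from which it inherits the identities of a vertex operator algebra.\\
\\
Keywords: Vertex operator algebra; Griess algebra; Jordan algebra; central charge.
\end{abstract}

\section{Introduction}
Let $(V,Y,\1,\omega)$ be a vertex operator algebra (VOA) over $\C$, and write
$Y(u,z)=\sum_{m\in\Z}u_mz^{-m-1}$. We say that $V$ is of {\it moonshine type} if
$V=\oplus_{k\geq 0}V_k$, $\dim V_0=1$ and $V_1=0$. The product $a_1b$ then makes
$V_2$ a commutative algebra, the Griess algebra of $V$. One would like to know which
algebras arise in this way, and with which central charges. We consider the Jordan
algebra $\Sym_d(\C)$ of symmetric $d\times d$ matrices, with
$A\ast B=\frac12(AB+BA)$.

Lam \cite{Lam} realized $\Sym_d(\C)$ with central charge $d$ inside the Heisenberg
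VOA. Ashihara and Miyamoto \cite{AM} obtained all central charges. They deform a Lie
algebra of quadratic expressions in the Heisenberg modes, induce a module, compute
commutators of fields on it and prove their locality. The existence theorem for
vertex algebras then gives a VOA, and the Poincar\'e--Birkhoff--Witt theorem
determines its low weight spaces. The simplest earlier construction that we know is
due to Zhao \cite[Sections 2, 3]{Z2}. It starts from the Lie conformal algebra of
quadratic states, and then passes through the associated Lie algebra, an induced
module and the same two theorems.

The aim of this paper is to replace these steps by a count of injections between
finite sets. We use only two textbook objects, the tensor product of VOAs and the
Heisenberg VOA; the latter underlies the earlier proofs as well. We construct no new
Lie algebra or induced module, and we have no commutator or locality to check.
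The statement to be proved is the following.

\begin{thm}[Ashihara--Miyamoto]\label{main}
Let $d$ be a positive integer and $r\in\C$. Then $\Sym_d(\C)$ is isomorphic to the
Griess algebra of a VOA of moonshine type with central charge $rd$.
\end{thm}

The idea is that the diagonal map
$$a\mapsto a\otimes\1\otimes\cdots\otimes\1+\cdots+\1\otimes\cdots\otimes\1\otimes a$$
from a VOA $W$ to $W^{\otimes n}$ preserves the Griess product, while the central
charge is multiplied by $n$. We treat all $n$ at once, so that $n$ becomes a
polynomial variable $t$, and then put $t=r$.

\begin{rmk}{\rm
Interpolation in $n$ is an old idea. The count in Lemma \ref{closed} is of the kind
used for class sums of symmetric groups in \cite{FH,IK}, and our VOA is an analogue
of the complex symmetric powers of a unital algebra; see \cite{E} and
\cite[Section 3.3.1]{K}. Symmetrized tensors are standard in the theory of
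permutation orbifolds (see e.g.\ \cite{GS}), whose large $n$ limits are studied in
\cite{GK}. Vertex algebras in Deligne's interpolation categories are studied in
\cite{Ze}. For $\Sym_d(\C)$, Zhao used diagonal sums when $r$ is a positive integer
\cite{Z1}, and interpolation in $r$ to compute correlation functions of the VOAs
already constructed \cite{Z2}. He also notes in \cite[Section 3]{Z2} that his induced
module can be formed from any VOA of CFT type, which offers another route to
Theorem \ref{general} below. Our contribution is the use of interpolation to prove
existence.}
\end{rmk}

\section{Interpolation of central charges}

\subsection{Symmetrized tensors}
Let $W$ be a VOA of moonshine type with vacuum $\1_W$, Virasoro element $\omega_W$
and central charge $c$. Recall (\cite[Section 3.12]{LL}) that for a finite set $S$
the tensor power $W^{\otimes S}$ is a VOA of central charge $|S|c$, with
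$$Y(\otimes_{s\in S}\,a^s,z)=\otimes_{s\in S}\,Y(a^s,z).$$
Its vacuum is $\1_W^{\otimes S}$, its Virasoro element is the sum of those of the
factors, and weights add. We put $W^{\otimes\emptyset}=\C$, $I_n=\{1,\dots,n\}$ and
$W^{\otimes n}=W^{\otimes I_n}$.

An injection $f:S\to T$ gives a linear map $f_*:W^{\otimes S}\to W^{\otimes T}$,
which moves the factor at $s$ to the place $f(s)$ and fills the other places with
$\1_W$. It preserves weights, and it preserves all products $u_mv$ because
$Y(\1_W,z)\1_W=\1_W$. Also $(gf)_*=g_*f_*$.

We collect all tensor powers in the space of sequences
$$P=\bigoplus_{k\geq 0}P_k,\qquad P_k=\prod_{n\geq 1}(W^{\otimes n})_k,$$
and define the products $x_my$ componentwise. Let $\1\in P_0$ and $\omega\in P_2$ be
the sequences of vacua and of Virasoro elements. Let $t$ be the operator which
multiplies the $n$-th component by $n$. Then each $P_k$ is a $\C[t]$-module, and all
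products are $\C[t]$-bilinear.

\begin{lmm}\label{ambient}
$P$ is a vertex algebra with vacuum $\1$. The operators $L(m)=\omega_{m+1}$ satisfy
$L(0)|_{P_k}=k$, $Y(L(-1)x,z)=\frac{d}{dz}Y(x,z)$ and
$$[L(l),L(m)]=(l-m)L(l+m)+\delta_{l+m,0}\frac{l^3-l}{12}\,ct.$$
\end{lmm}

\pr
If $x\in P_k$ and $y\in P_l$, then $x_my$ has weight $k+l-m-1$, so it vanishes for
$m\geq k+l$. This is the truncation axiom. It follows that each coefficient of the
Jacobi identity, applied to three elements of $P$, is an equation between finite sums.
These equations, the vacuum axioms and the stated formulas hold in $P$ because they
hold in every component.
\prend

We cannot put $t=r$ in $P$ itself, since $t-r$ is invertible on $P$ unless $r$ is a
positive integer. We therefore pass to a subalgebra. For a finite set $S$ and
$u\in W^{\otimes S}$, define
$$\sigma(u)=\Bigl(\ \sum_{f:S\hookrightarrow I_n}f_*u\ \Bigr)_{n\geq 1}\in P,$$
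where $f$ runs over all injections (so the sum is $0$ if $n<|S|$). Relabelling or
permuting the factors of $u$ does not change $\sigma(u)$. Let $U$ be the $\C$-span of
the $\sigma(u)$, for all $S$ and $u$. It is a graded subspace of $P$. It contains
$\1$ (take $S=\emptyset$) and $\omega=\sigma(\omega_W)$.

\begin{lmm}\label{closed}
$U$ is a vertex subalgebra of $P$. For $a,b\in W$ and $m\geq 0$ we have
$\sigma(a)_m\sigma(b)=\sigma(a_mb)$.
\end{lmm}

\pr
Let $u\in W^{\otimes S}$, $v\in W^{\otimes T}$ and $m\in\Z$. The $n$-th component of
$\sigma(u)_m\sigma(v)$ is the sum of $(f_*u)_m(g_*v)$ over all pairs of injections
$f:S\to I_n$, $g:T\to I_n$. We sort the pairs by the coincidences among their values.

Call a partition $R$ of the disjoint union $S\sqcup T$ a {\it gluing} if the maps
$\alpha^R:S\to R$ and $\beta^R:T\to R$, which send an element to its block, are both
injective. Every pair $(f,g)$ has the form $(h\alpha^R,h\beta^R)$ for a unique gluing
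$R$ and a unique injection $h:R\to I_n$: the blocks of $R$ are the nonempty fibres of
$f\sqcup g$. Conversely, every such $(R,h)$ gives a pair of injections. Since $h_*$
preserves products, and the finite set of gluings does not depend on $n$, summing
over $h$ gives
$$\sigma(u)_m\sigma(v)=\sum_R\sigma\bigl((\alpha^R_*u)_m(\beta^R_*v)\bigr)\in U.$$
If $|S|=|T|=1$, there are two gluings, and this reads
$$\sigma(a)_m\sigma(b)=\sigma(a_mb)+\sigma\bigl((a_m\1_W)\otimes b\bigr).$$
The last term vanishes for $m\geq 0$.
\prend

Fix a totally ordered basis ${\cal B}$ of $\oplus_{k\geq 2}W_k$ consisting of
homogeneous vectors.

\begin{lmm}\label{free}
$U$ is a free $\C[t]$-module with basis
\begin{equation}\label{basis}
\sigma(b^1\otimes\cdots\otimes b^p)\qquad
(p\geq 0,\quad b^1\leq\cdots\leq b^p\mbox{ in }{\cal B}).
\end{equation}
\end{lmm}

\pr
Since ${\cal B}\cup\{\1_W\}$ is a basis of $W$, the space $U$ is spanned by the
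vectors $\sigma(u\otimes\1_W^{\otimes q})$, where $u=b^1\otimes\cdots\otimes b^p$ is
as in (\ref{basis}) and $q\geq 0$. An injection $I_p\to I_n$ extends to an injection
$I_{p+q}\to I_n$ in $(n-p)(n-p-1)\cdots(n-p-q+1)$ ways. Hence
$$\sigma(u\otimes\1_W^{\otimes q})=(t-p)(t-p-1)\cdots(t-p-q+1)\,\sigma(u).$$
For $q=0,1,2,\dots$ these polynomials form a basis of $\C[t]$. So $U$ is exactly the
$\C[t]$-span of the vectors (\ref{basis}).

Suppose that $\sum_u\varphi_u(t)\sigma(u)=0$ is a finite relation among them. For
large $n$, the $n$-th components of these $\sigma(u)$ are nonzero and involve
pairwise disjoint sets of basis tensors of $W^{\otimes n}$. Thus $\varphi_u(n)=0$ for
all large $n$, and each polynomial $\varphi_u$ is zero.
\prend

\subsection{Griess algebras}
We can now specialize $t$.

\begin{thm}\label{general}
For every $r\in\C$, the quotient $V=U/(t-r)U$ is a VOA of moonshine type with central
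charge $rc$. Its Griess algebra is isomorphic to that of $W$.
\end{thm}

\pr
The products are $\C[t]$-bilinear, so $(t-r)U$ is a graded ideal of the vertex
algebra $U$. Hence $V$ is a vertex algebra, and the formulas of Lemma \ref{ambient}
hold in $V$ with $r$ in place of $t$.

By Lemma \ref{free}, the images of the vectors (\ref{basis}) form a $\C$-basis of
$V$. Every $b^i$ has weight at least $2$ and every $W_k$ is finite dimensional, so
only finitely many of these vectors have a given weight. Thus $V$ is a VOA of central
charge $rc$. The basis vectors of weight at most $2$ are $\1$ and the $\sigma(b)$
with $b\in{\cal B}\cap W_2$. Therefore $\dim V_0=1$, $V_1=0$, and $\sigma$ induces a
linear bijection $W_2\to V_2$. It is an algebra isomorphism by Lemma \ref{closed}
with $m=1$.
\prend

It remains to choose $W$. We recall the Heisenberg VOA $M$ of rank $d$
(\cite{FLM}, \cite[Section 6.3]{LL}). As a space, $M$ is the polynomial ring in
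variables $x_{i,m}$ of weight $m$, where $1\leq i\leq d$ and $m\geq 1$. Write
$x_i=x_{i,1}$. The vacuum is $1$, the Virasoro element is $\frac12\sum_ix_i^2$, and
the central charge is $d$. Put $h^i(0)=0$ and, for $m\geq 1$,
$h^i(-m)=x_{i,m}$ and $h^i(m)=m\,\partial/\partial x_{i,m}$. Then
\begin{equation}\label{field}
Y(x_ix_j,z)=\sum_{l,m\in\Z}:h^i(l)h^j(m):z^{-l-m-2},
\end{equation}
where the colons mean that differentiations are applied first. Changing the signs of
all variables is an automorphism of $M$, so the polynomials of even degree form a
subVOA $M^+$ with the same Virasoro element. The next lemma is Lam's case $r=1$ of
Theorem \ref{main}; we include the computation.

\begin{lmm}\label{seed}
$M^+$ is of moonshine type, and its Griess algebra is isomorphic to $\Sym_d(\C)$.
\end{lmm}

\pr
We have $M^+_0=\C$ and $M^+_1=0$, and $M^+_2$ is the space of quadratic forms in
$x=(x_1,\dots,x_d)^T$. So $Q(A)=\frac14x^TAx$ defines a linear bijection
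$Q:\Sym_d(\C)\to M^+_2$. In the coefficient of $z^{-2}$ in (\ref{field}), only the
terms $(l,m)=\pm(1,-1)$ act nontrivially on $M^+_2$. Hence $Q(A)_1$ acts there as
$\frac12\sum_{i,j}A_{ij}x_i\,\partial/\partial x_j$. Since
$\partial Q(B)/\partial x_j=\frac12(Bx)_j$, we get
$$Q(A)_1Q(B)=\tfrac14\,x^TABx=\tfrac18\,x^T(AB+BA)x=Q(A\ast B).$$
\prend

Theorem \ref{general} with $W=M^+$ and $c=d$, together with Lemma \ref{seed}, proves
Theorem \ref{main} for all $d\geq 1$ and all $r\in\C$, including $r=0$.

\begin{rmk}{\rm
The VOA of \cite{AM} is generated by its Griess algebra, while our $V$ need not be.
To obtain this property as well, replace $V$ by the subVOA generated by $V_2$. This
changes neither the Virasoro element nor the spaces of weight at most $2$.}
\end{rmk}

\end{document}
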